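\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title{Design-Based Spatial Inference without Weak Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much spatial correlation in a treatment can design-based inference tolerate when the design is unknown? If the assignment is stationary, there is no limit. From a single map of assignments we construct a confidence interval for the average treatment effect that is valid in finite samples under every stationary design and for all bounded potential outcomes. It uses no bandwidth and no mixing condition. Under an overlap condition its length is of order $n^{-1/2}$, with no logarithmic factor. This covers long memory, phase transitions, and designs under which the difference in means is inconsistent. At every stationary design, with or without overlap, the interval has the smallest possible worst-case length up to a constant. That length is given by a Fourier capacity of the unobserved locations.
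\end{abstract}

\section{Introduction}

Many treatments come as maps. Rainfall, pollution, or the spread of a crop pest may be credibly unrelated to local potential outcomes and still be correlated over great distances. The design-based approach holds the potential outcomes fixed and attributes all uncertainty to the map (Abadie et al., 2020). Within this approach, Xu and Wooldridge (2022) explain when standard errors should be adjusted for spatial correlation. Under weak dependence, they find the spatial heteroskedasticity and autocorrelation consistent (SHAC) standard error of Conley (1999) to be conservative. A researcher with a persistent map is left in a difficult position. She does not know its distribution, she cannot defend weak dependence, and she sees the map only once. This paper shows that she can still obtain valid and rate-optimal inference, provided the distribution of the map is invariant to translation.

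The starting point is that stationarity lets the researcher manufacture a known design. Suppose she reads the map through a randomly placed window. The pattern she sees is independent of the position of the window. Given the pattern, the assignments in the study area are therefore a uniformly random translate of a known template. The error of any weighting estimator over these translates is controlled by the norm of a matrix that she can compute, and she can choose the weights to make this norm small.

The substance of the paper lies in showing that little is lost by relying on translates alone. First, if each location has some chance of either treatment given a latent spatial factor, the resulting interval has length of order $n^{-1/2}$. The dependence in the latent factor is unrestricted. Second, at every stationary design, no procedure that is valid under stationarity has a smaller worst-case length, up to a constant. Third, assuming only stationarity does have a price, which appears in the confidence level. Under overlap, the optimal length at level $1-\alpha$ is of order $(\alpha n)^{-1/2}$ for small $\alpha$, where a normal approximation would give $(\log(1/\alpha)/n)^{1/2}$.

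Three literatures are related to ours. The first is on design-based standard errors. Aronow and Samii (2017) and Klosin and Roth (2026) allow complicated dependence but take the design as known. Xu and Wooldridge (2022) and Ding et al.\ (2026) allow an unknown design but impose mixing conditions. They do not need stationarity, so their assumptions and ours are not nested. M\"uller and Watson (2022, 2024) treat strong spatial dependence through stochastic models for the data, with no fixed potential outcomes. To our knowledge, no earlier interval for a finite population average effect allows both an unknown design and dependence of arbitrary strength.

The second literature is on shift tests (Harris, 2020; Mrkvi\v{c}ka et al., 2021; Yuan and Shou, 2024; Liang et al., 2025). These tests need little more than stationarity, but their null hypothesis is independence, which here means no effect on any unit. They do not cover averages of heterogeneous effects. The device of randomizing one's position within a stationary sequence is due to Besag and Clifford (1989).

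The third literature is on worst-case optimal weights. For known designs, Chen, Valiant, and Valiant (2020) and Brown-Cohen (2021) compute such weights by semidefinite programming, and our weights solve a program of the same kind. What is new is the analysis of its value and the comparison with all procedures for unknown designs. Our upper bound adapts the iterated truncation of de Leeuw, Kahane, and Katznelson (1977). Our lower bound combines a least favorable one-dimensional subproblem, as in Donoho (1994), with the truncation of Gaussian variables familiar from proofs of Grothendieck's inequality.

Section 2 presents the interval, its rate, and its optimality. Section 3 extends the interval to M-estimands, Section 4 works through several designs, and Section 5 concludes. All proofs are in the appendix.

\section{Inference on Average Effects}

\subsection{Setup}

The population is a finite set $D\subset\Z^d$ of $n$ locations, which may be irregularly placed. Each location $j\in\Z^d$ has a random exposure $A_j\in\{0,1,*\}$. Exposures $1$ and $0$ are the two conditions being compared. The label $*$ marks a location that is not sampled or is in some other condition. In the simplest case $A_j$ is the treatment at $j$. With spillovers it is a function of the treatments near $j$. The field $A$ thus combines the sampling scheme, the assignment design, and the model specification, which are the three channels of Xu and Wooldridge (2022). We call its distribution the design.

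Unit $i\in D$ has nonrandom potential outcomes $y_i(0)$ and $y_i(1)$. We observe $Y_i=y_i(A_i)$ when $A_i\neq *$. The estimand is
\[
\tau=\mu_1-\mu_0,\qquad \mu_a=\frac1n\sum_{i\in D}y_i(a),
\]
and we write $S_a^2=n^{-1}\sum_{i\in D}(y_i(a)-\mu_a)^2$.

Fix a finite nonempty set of shifts $T\subset\Z^d$. Let $\Lambda=D-T$ and $\Omega=\Lambda+T$, where sums and differences of sets are elementwise. Exposures are observed on $\Omega$, as is natural for weather or geology, and outcomes are observed only on $D$. Theorem \ref{thm:rate}(2) dispenses with observations outside $D$.

\begin{assumption}\label{as:bound}
$|y_i(a)|\le B$ for all $i\in D$ and $a\in\{0,1\}$, where $B$ is known.
\end{assumption}

\begin{assumption}\label{as:stat}
For every $u\in\Z^d$, the field $(A_{j+u})_{j\in\Z^d}$ has the same distribution as $(A_j)_{j\in\Z^d}$.
\end{assumption}

\begin{assumption}\label{as:overlap}
There are an integer $q\ge1$, constants $p>1$ and $\Pi<\infty$, a $\sigma$-field $\mathcal G$, and $\mathcal G$-measurable variables $\pi_j\in(0,1]$ with $\E\pi_j^{-p}\le\Pi^p$, such that for all $j$ and $a\in\{0,1\}$,
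\[
P\big(A_j=a\mid\mathcal G,\ (A_k)_{k\in j+q\Z^d,\,k\ne j}\big)\ge\pi_j\quad\text{almost surely.}
\]
\end{assumption}

Assumption \ref{as:bound} places no restriction on the spatial pattern of outcomes or effects. Assumption \ref{as:stat} says that the design does not favor particular locations. It is our notion of as-good-as-random assignment, and it implies neither mixing nor ergodicity.

Assumption \ref{as:overlap} is an overlap condition, and it is not needed for coverage. The $\sigma$-field $\mathcal G$ represents latent spatial factors, possibly on an enlarged probability space. The integer $q$ allows exposures at distances below $q$ to be tied together, as they are under clustering or spillovers. The researcher does not need to know any of the objects in this assumption.

For a real array $f$ on $\Z^d$, let $\widehat f(\lambda)=\sum_jf_je^{2\pi\mathrm i\lambda\cdot j}$ for $\lambda\in[0,1)^d$. The following quantity measures the harm done by not observing a set of locations.

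\begin{definition}
The capacity of a finite set $H\subset\Z^d$ is
\[
\cp(H)=\inf\Big\{\sup_\lambda|\widehat e(\lambda)|:\ e\text{ is real and finitely supported, and }e_j=1\text{ for all }j\in H\Big\}.
\]
\end{definition}

Parseval's identity and the choice $e=1_H$ give $|H|^{1/2}\le\cp(H)\le|H|$.

\subsection{Finite Sample Coverage}

Draw $U$ uniformly from $T$, independently of $A$, and define the template
\[
Z_j=A_{j+U},\qquad j\in\Lambda.
\]
Under Assumption \ref{as:stat}, $Z$ is independent of $U$. At the same time, $A_i=Z_{i-U}$ for every $i\in D$.

For $a\in\{0,1\}$, let $W^a$ be a $D\times T$ matrix of weights. It may depend on $Z$ in any way, subject to
\begin{equation}\label{eq:feas}
W^a_{iu}=0\quad\text{whenever }Z_{i-u}\ne a.
\end{equation}
With $\norm{\cdot}_{\rm op}$ denoting the spectral norm, define
\[
\Delta^a_{iu}=W^a_{iu}-1,\qquad \kappa_a=\frac{\norm{\Delta^a}_{\rm op}}{\sqrt{n|T|}},\qquad\kappa=\kappa_0+\kappa_1,
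\]
and
\[
\hat\mu_a=\frac1n\sum_{i\in D}W^a_{iU}Y_i,\qquad\hat\tau=\hat\mu_1-\hat\mu_0 .
\]
The difference in means is one such estimator.

We also give a version whose length adapts to the variance of the outcomes. Let $\alpha_1,\alpha_2>0$ sum to $\alpha$. Let $\bar\mu_a$ be $\hat\mu_a$ truncated to $[-B,B]$, and set
\[
\eta_a=\frac{2\kappa_a}{\sqrt{\alpha_2}},\qquad
\bar\Delta_a=\frac1n\sum_{i\in D}\Delta^a_{iU},\qquad
s_a^2=\Big(\frac1n\sum_{i\in D}W^a_{iU}Y_i^2-\bar\mu_a^2+3B^2\eta_a\Big)_+ .
\]

\begin{theorem}\label{thm:cover}
Under Assumptions \ref{as:bound} and \ref{as:stat}, for any weights satisfying \eqref{eq:feas}, we have $\E[(\hat\tau-\tau)^2\mid Z]\le B^2\kappa^2$. Each of the following intervals contains $\tau$ with probability at least $1-\alpha$:
\begin{align}
&\hat\tau\pm\frac{B\kappa}{\sqrt\alpha},\label{eq:I}\\
&\hat\tau-\bar\mu_1\bar\Delta_1+\bar\mu_0\bar\Delta_0\ \pm\ \Big[\frac{\kappa_0s_0+\kappa_1s_1}{\sqrt{\alpha_1}}+B\sum_a\eta_a|\bar\Delta_a|\Big].\label{eq:I2}
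\end{align}
\end{theorem}

\begin{remark}
The standard error to report is $\kappa_0s_0+\kappa_1s_1$. The outcomes enter only through their variances. Spatial correlation enters only through $\kappa_a$, which is computed from the map.
\end{remark}

For fixed $\alpha_1$ and $\alpha_2$, as $\kappa\to0$ the half-length of \eqref{eq:I2} is $(\kappa_0S_0+\kappa_1S_1)/\sqrt{\alpha_1}+O_p(B\kappa^{3/2})$. The bound $B$ therefore matters only at second order.

\subsection{Rate of Convergence}

Choose each $W^a$ to minimize $\kappa_a$ subject to \eqref{eq:feas}. This is a semidefinite program that does not involve the outcomes. Write $\kappa^*$ for the resulting value of $\kappa$, and $I^*$ for the resulting interval \eqref{eq:I}.

\begin{theorem}\label{thm:rate}
Let Assumptions \ref{as:bound}--\ref{as:overlap} hold and let $\gamma\in(1/2,1]$. There is a constant $C$, depending only on $(p,\gamma,d)$, with the following properties.

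(1) For all $D$ and $T$,
\[
\E\kappa^*\le C\,\Pi^\gamma\Big(\frac{q^d\,|D-T|}{n\,|T|}\Big)^{1/2}.
\]
In particular, if $T$ is a cube and $D$ lies in a translate of $T$, then $\E\kappa^*\le C\,\Pi^\gamma(2^dq^d/n)^{1/2}$.

(2) If $D$ is a cube, there is an interval that uses only the exposures and outcomes in $D$, has coverage at least $1-\alpha$ under Assumptions \ref{as:bound} and \ref{as:stat} alone, and has expected length at most
\[
C\,B\,\Pi^\gamma\Big(\frac{q^d}{\alpha n}\Big)^{1/2}.
\]
Its construction does not depend on $(q,p,\Pi,\gamma)$.
\end{theorem}

\begin{remark}
Given overlap, the strength of the spatial correlation has no effect on the attainable rate. Strong correlation calls for different weights, and not only for a different standard error.
\end{remark}

If the propensity scores were known, inverse propensity weights and a union bound over frequencies would give a rate of $(\log n/n)^{1/2}$ under strict overlap. The proof removes the logarithm by correcting the exceptional frequencies in successive rounds. It uses only weights of the form $W^a_{iu}=w^a_{i-u}$, so the program may be restricted to $|\Lambda|$ variables without affecting any of our results.

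\subsection{Optimality}

In this subsection $D=T=\{0,\dots,m-1\}^d$, so that $n=m^d$. Consider any interval computed from $(A_j)_{j\in\Omega}$, the observed outcomes, and an independent randomization $\omega$. It need not be linear in the outcomes or based on shifts. We call it \emph{honest} if its coverage is at least $1-\alpha$ whenever Assumptions \ref{as:bound} and \ref{as:stat} hold. Its \emph{worst-case length} $\ell$ is the supremum of its length over outcomes in $[-B,B]$, at the realized map and $\omega$. Define
\[
\mathcal K=\frac1n\sum_{a\in\{0,1\}}\cp\big(\{j\in\Lambda:A_j\ne a\}\big).
\]

\begin{theorem}\label{thm:opt}
(1) Let $\alpha<4^{-d}$. There is a constant $C$, depending only on $(\alpha,d)$, such that for every $m$, every honest interval, and every stationary design,
\[
P(B\mathcal K>Cx)\le C\,P(\ell>x)\qquad\text{for all }x\ge0.
\]
Consequently,
\[
\E[\text{length of }I^*]\ \le\ \frac{2B}{\sqrt\alpha}\,\E\mathcal K\ \le\ \frac{2C^2}{\sqrt\alpha}\,\E\ell .
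\]

(2) Let $1/n\le\alpha\le8^{-d}/12$. At every stationary design satisfying Assumption \ref{as:overlap}, every honest interval has
\[
P\big(\ell\ge cB/\sqrt{\alpha n}\,\big)\ge1/8,
\]
where $c>0$ depends only on $(d,p,q,\Pi)$.
\end{theorem}

\begin{remark}
At every stationary design, the smallest expected worst-case length of an honest interval is of exact order $B\,\E\mathcal K$. The single interval $I^*$ attains this order at all designs simultaneously.
\end{remark}

Part (1) covers 95\% intervals in one and two dimensions. It implies that, along any sequence of stationary designs, honest intervals with $\E\ell\to0$ exist if and only if $\E\mathcal K\to0$. Part (2) shows that the critical value $\alpha^{-1/2}$ is not an artifact of Chebyshev's inequality. Together with Theorem \ref{thm:rate}, it identifies $B/\sqrt{\alpha n}$ as the exact order under overlap, in both $n$ and $\alpha$. Both parts concern the worst case over outcomes, and they leave room for shorter intervals at favorable outcomes.

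\section{Inference on M-estimands}

The same weights serve for nonlinear models. Let $\psi_i(y,a,\theta)\in\R^k$ be a score, which may depend on fixed attributes of unit $i$. Suppose $\theta^*\in\Theta\subset\R^k$ solves $\Psi(\theta)=0$, where
\[
\Psi(\theta)=\frac1n\sum_{i\in D}\sum_{a\in\{0,1\}}\psi_i(y_i(a),a,\theta).
\]
This estimand gives the two exposures equal weight, so it does not depend on the unknown design. Regression and probit coefficients are examples. Average partial effects are included by stacking their defining equations with the score. Define
\[
\hat\Psi(\theta)=\frac1n\sum_{i\in D}\sum_aW^a_{iU}\psi_i(Y_i,a,\theta),\qquad
\mathcal S=\big\{\theta\in\Theta:\norm{\hat\Psi(\theta)}\le B\kappa/\sqrt\alpha\big\}.
\]

\begin{theorem}\label{thm:m}
Let Assumption \ref{as:stat} hold.

(1) If $\norm{\psi_i(y_i(a),a,\theta^*)}\le B$ for all $i$ and $a$, then $P(\theta^*\in\mathcal S)\ge1-\alpha$.

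(2) Suppose $\Theta$ is a compact cube, each $\psi_i(y_i(a),a,\cdot)$ has continuous partial derivatives of orders $0,\dots,k$ bounded in norm by $B$, and $\norm{\Psi(\theta)}\ge c\norm{\theta-\theta^*}$ on $\Theta$. Then
\[
\E\sup_{\theta\in\mathcal S}\norm{\theta-\theta^*}\le\frac{CB\,\E\kappa}{c\sqrt\alpha},
\]
where $C$ depends only on $\Theta$ and the supremum over the empty set is zero.
\end{theorem}

With the optimal weights, Theorem \ref{thm:rate} gives confidence sets of radius $O_p(n^{-1/2})$ under overlap.

\section{Examples of Designs}

Throughout, $D=T$ is a cube of side $m$, distance is measured in the maximum norm, and $X_j$ is a binary treatment. Unless stated otherwise, $A_j=X_j$.

\subsection{Latent Spatial Factors}

Let $(p_j)$ be any stationary field with values in $[\eta,1-\eta]$, and given this field let the $X_j$ be independent Bernoulli$(p_j)$. Assumption \ref{as:overlap} holds with $q=1$ and $\pi_j=\eta$, so the rate is $n^{-1/2}$. The latent field may be arbitrarily persistent or arbitrarily rough.

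For instance, take $p_j=\frac12+\frac14\cos(2\pi j_1/m+\phi)$ with $\phi$ uniform on $[0,2\pi)$, and $y_i(0)=y_i(1)=\cos(2\pi i_1/m)$. Then $\tau=0$, while the difference in means equals $\frac12\cos\phi+o_p(1)$. No choice of standard error makes that estimator consistent.

\subsection{Long Memory}

Let $X_j=1\{G_j>t\}$, where $G$ is a stationary Gaussian field with mean zero and variance one. Suppose its spectral density is positive and lower semicontinuous. Poles are allowed, so every degree of stationary long memory is included.

Such a density is bounded away from zero and is an increasing limit of continuous functions. It therefore dominates a nonnegative even trigonometric polynomial with integral $3/4$. Hence $G=G'+G''$ with independent Gaussian components, where $G'$ has variance $3/4$ and covariances that vanish from some distance $q$ on, and $G''$ has variance $1/4$. Take $\mathcal G=\sigma(G'')$ and
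\[
\pi_j=\Phi\big(-|G''_j-t|/\sqrt{3/4}\,\big).
\]
Up to a polynomial factor, $\pi_j^{-2}$ is at most $\exp\{\frac43(G_j''-t)^2\}$, which is integrable against the $N(0,1/4)$ density with room to spare. So Assumption \ref{as:overlap} holds with $p=2$, and the rate is $n^{-1/2}$.

For comparison, let $t=0$ and let the density be of order $|\lambda|^{\beta-d}$ near zero, with $0<\beta<d$. Suppose $y_i(0)=y_i(1)$ equals $1$ on one half of the cube and $-1$ on the other. By the arcsine formula, the spectral density of $X$ dominates a multiple of that of $G$. The Horvitz--Thompson estimator then has a standard deviation of order at least $n^{-\beta/(2d)}$, and this rate can be arbitrarily slow.

\subsection{Clusters, Sampling, and Spillovers}

Suppose a stationary random partition divides space into clusters of diameter less than $q$. Given the partition and any stationary latent factors, clusters are treated independently with probabilities in $[\eta,1-\eta]$. Clusters are then sampled with probability $\rho_c$, and units within them with probability $\rho_u$. Assumption \ref{as:overlap} holds with $\pi_j=\eta\rho_c\rho_u$. For fixed probabilities the rate is $(q^d/n)^{1/2}$, and the researcher does not need to know the clusters.

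Next, let $X$ be a stationary field in which each value of $X_j$ has probability at least $\eta$ given all other treatments. Every translation-invariant Ising model at positive temperature qualifies, including at and below the critical temperature. Let $A_j=1$ if all locations within distance $r$ of $j$ are treated, $A_j=0$ if none is, and $A_j=*$ otherwise. Assumption \ref{as:overlap} holds with $q=2r+1$ and $\pi_j=\eta^{q^d}$, so the rate is again $n^{-1/2}$.

\subsection{Independent Assignments}

The rate can improve on SHAC even when there is no dependence at all. Let the $X_j$ be independent fair coins, and let the treatment effect be $1$ on one half of the cube and $-1$ on the other. With the Parzen kernel and bandwidth $b=o(m)$, the conservative term in Theorem 2.2 of Xu and Wooldridge (2022) is of order $b^d$. The SHAC interval then has length of order $(b^d/n)^{1/2}$, with $b\to\infty$, whereas $I^*$ has length of order $n^{-1/2}$.

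\section{Conclusion}

When the assignment is stationary, one map is enough for valid design-based inference on average effects. Under overlap, spatial correlation of any strength is compatible with the usual rate. In general, the attainable precision is determined by the capacity of the unobserved locations.

These guarantees require a stationary design, bounded outcomes, and a correctly specified exposure. The interval depends on the auxiliary draw $U$, which must be made only once. We have not optimized the constants, and in moderate samples with weak dependence the interval may well be wider than a SHAC interval.

\appendix
\numberwithin{equation}{section}

\section{Notation and Standard Facts}

We write $\ip{f,e}=\sum_jf_je_j$. The norms $\norm{\widehat f}_1$ and $\norm{\widehat f}_\infty$ refer to Lebesgue measure on $[0,1)^d$. Products of arrays are taken coordinatewise. We write $[x]_L$ for $x$ truncated to $[-L,L]$, and $\delta_L^2=\E(|\zeta|-L)_+^2$ for a standard normal $\zeta$. Note that $\delta_L^2\le Ce^{-L}$. The constant $C$ may change from line to line.

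We use two standard facts. In both, $g$ is a standard normal vector.

\emph{Symmetrization.} If $N$ is a seminorm and $\sigma$ is an integrable vector with independent coordinates, independent of $g$, then
\begin{equation}\label{eq:sym}
\E N(\sigma-\E\sigma)\le3\,\E N(g\sigma).
\end{equation}
Indeed, introducing an independent copy of $\sigma$ bounds the left side by $2\E N(\operatorname{sign}(g)\sigma)$. Jensen's inequality applied to $|g|$ bounds this by $\sqrt{2\pi}\,\E N(g\sigma)$.

\emph{Gaussian concentration.} If $R$ is Lipschitz with constant $K$, then $P(|R(g)-\E R(g)|>x)\le2e^{-x^2/(2K^2)}$ (Boucheron, Lugosi, and Massart, 2013, Theorem 5.6).

\section{Proofs}

\begin{lemma}\label{lem:shift}
Under Assumption \ref{as:stat}, for any nonrandom vectors $(b_i)_{i\in D}$ in $\R^k$,
\[
\E\Big[\Big\|\frac1n\sum_i\Delta^a_{iU}b_i\Big\|^2\ \Big|\ Z\Big]\le\kappa_a^2\cdot\frac1n\sum_i\norm{b_i}^2 .
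\]
\end{lemma}

\noindent\textbf{Proof:}
Given $U=u$, the template is $(A_{j+u})_{j\in\Lambda}$, whose distribution does not depend on $u$. Hence $U$ is uniform on $T$ given $Z$. For $k=1$, the left side is
\[
\frac{\norm{(\Delta^a)'b}^2}{n^2|T|}\le\frac{\kappa_a^2\norm b^2}{n}.
\]
For general $k$, sum over coordinates. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:cover}:}
By \eqref{eq:feas} and $A_i=Z_{i-U}$, we have $W^a_{iU}Y_i=W^a_{iU}y_i(a)$. Thus $\hat\mu_a-\mu_a=n^{-1}\sum_i\Delta^a_{iU}y_i(a)$. Lemma \ref{lem:shift} and Minkowski's inequality give the bound on the mean square error. Chebyshev's inequality given $Z$ then gives the coverage of \eqref{eq:I}.

For \eqref{eq:I2}, apply Lemma \ref{lem:shift} to $y_i(a)$ and to $y_i(a)^2$. Each of the four inequalities
\[
|\hat\mu_a-\mu_a|\le B\eta_a,\qquad\Big|\frac1n\sum_i\Delta^a_{iU}y_i(a)^2\Big|\le B^2\eta_a,\qquad a\in\{0,1\},
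\]
fails with probability at most $\alpha_2/4$. When they all hold, $|\bar\mu_a-\mu_a|\le B\eta_a$ and $S_a^2\le s_a^2\le S_a^2+6B^2\eta_a$. Moreover,
\[
\hat\mu_a-\bar\mu_a\bar\Delta_a-\mu_a=\frac1n\sum_i\Delta^a_{iU}(y_i(a)-\mu_a)+(\mu_a-\bar\mu_a)\bar\Delta_a .
\]
Consider the first term on the right. By Lemma \ref{lem:shift}, its difference between $a=1$ and $a=0$ exceeds $(\kappa_0S_0+\kappa_1S_1)/\sqrt{\alpha_1}$ in absolute value with probability at most $\alpha_1$. A union bound completes the proof. \hfill$\square$

\begin{lemma}\label{lem:cap}
Capacity is increasing in $H$ and translation invariant, and it has the following properties.

(i) $\cp(H)=\max\{\sum_jf_j:\ f\text{ real and supported in }H,\ \norm{\widehat f}_1\le1\}$.

(ii) For every $q\ge1$, $\cp(H)\le\sum_\Gamma\cp(H\cap\Gamma)$, where $\Gamma$ runs over the cosets of $q\Z^d$.

(iii) For $h\ge1$ and $Q=\{0,\dots,2h-2\}^d$, $\cp(H)\le\sum_{b\in h\Z^d}\cp(H\cap(b+Q))$.

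(iv) The minimal $\kappa_a$ is at most $\cp(\{j\in\Lambda:Z_j\ne a\})/\sqrt{n|T|}$.
\end{lemma}

\noindent\textbf{Proof:}
Monotonicity and invariance are immediate from the definition.

(i) For $r\in\R^H$, take the infimum of $\norm{\widehat e}_\infty$ over real finitely supported $e$ that agree with $r$ on $H$. This defines a norm on $\R^H$. Its dual norm at $f$ is $\sup\{\ip{f,e}:\norm{\widehat e}_\infty\le1\}$. This supremum equals $\norm{\widehat f}_1$, as is seen by taking $\widehat e$ to be Fej\'er means of the sign of $\widehat f$. Finite-dimensional duality gives (i).

(ii) and (iii). Suppose real functions $\varphi_l$ sum to one on $\Z^d$, and each is the Fourier transform of a complex measure of total variation at most one. Then $\norm{\widehat{f\varphi_l}}_1\le\norm{\widehat f}_1$. Writing $f=\sum_lf\varphi_l$ in (i) gives $\cp(H)\le\sum_l\cp(H\cap\operatorname{supp}\varphi_l)$.

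For (ii), take the indicators of the cosets. Each is an average of characters with coefficients of modulus one. For (iii), let $J=\{0,\dots,h-1\}^d$ and $\varphi=h^{-d}\,1_J*1_J$. This function is supported in $Q$, it has $\norm{\widehat\varphi}_1=1$ by Parseval's identity, and its translates by $h\Z^d$ sum to one.

(iv) If $e=1$ on $\{j\in\Lambda:Z_j\ne a\}$, the weights $W^a_{iu}=1-e_{i-u}$ satisfy \eqref{eq:feas}. Then $-\Delta^a$ is a submatrix of the operator of convolution by $e$, whose norm is $\norm{\widehat e}_\infty$. \hfill$\square$

\begin{lemma}\label{lem:random}
Let $p>1$ and $\gamma\in(1/2,1]$. Let $F\subset\Z^d$ be a finite nonempty set, and let $H$ contain each $j\in F$ independently with probability $1-\pi_j$, for nonrandom $\pi_j\in(0,1]$. Then
\[
\E\cp(H)\le C\,|F|^{1/2}\,\Pi_F^\gamma,\qquad\text{where }\Pi_F=\Big(\frac1{|F|}\sum_{j\in F}\pi_j^{-p}\Big)^{1/p},
\]
and $C$ depends only on $(p,\gamma)$.
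\end{lemma}

\noindent\textbf{Proof:}
Put $M=|F|$ and $|x|_t=(M^{-1}\sum_{j\in F}|x_j|^t)^{1/t}$. Choose $\rho\in(2,p+1)$ with $1-1/\rho<\gamma$. Let $b=\rho p/(p+1-\rho)$, so that $b>\rho$ and $(\rho-1)b/(b-\rho)=p$.

\emph{Step 1: splitting the randomness into rounds.}
For $H'\subset F$ and $r\in\R^F$, define the seminorm
\[
\norm r_{H'}=\max\{\ip{f,r}:\ f\text{ real and supported in }H',\ \norm{\widehat f}_1\le1\}.
\]
It is increasing in $H'$ and depends only on the values of $r$ on $H'$. By Lemma \ref{lem:cap}(i), $\cp(H')=\norm{1_F}_{H'}$.

Let $\varepsilon^k_j$, for $k\ge1$ and $j\in F$, be independent Bernoulli$(2^{-k}\pi_j)$ variables. Set
\[
H_k=\{j\in F:\varepsilon_j^l=0\text{ for all }l\ge k\},\qquad N_k(r)=\E\norm r_{H_k},\qquad
\beta_k=\sup_{r\ne0}\frac{N_k(r)}{\sqrt M\,|r|_b}.
\]
Each $N_k$ is a nonrandom seminorm. The set $H_1$ contains the points $j$ independently, with probabilities at least $1-\pi_j$. Hence $\E\cp(H)\le N_1(1_F)\le\sqrt M\beta_1$.

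We record two bounds. Since $\norm{\widehat f}_1\le1$ implies $|f_j|\le1$, we have $\beta_k\le\sqrt M$ for all $k$. By Parseval's identity, if a real $w\in\ell^2(\Z^d)$ agrees with $r$ on $F$, then
\begin{equation}\label{eq:flat}
N_k(r)\le\norm{\widehat w}_\infty .
\end{equation}

\emph{Step 2: using one round.}
Fix $r$ and $k$, and let $\sigma_j=r_j\varepsilon_j^k/(2^{-k}\pi_j)$. Then $\E\sigma=r$, and $\sigma$ vanishes on $H_k$. Since $H_k\subset H_{k+1}$,
\[
\norm r_{H_k}=\norm{r-\sigma}_{H_k}\le\norm{r-\sigma}_{H_{k+1}}.
\]
The set $H_{k+1}$ is independent of $\sigma$. Taking expectations and applying \eqref{eq:sym},
\begin{equation}\label{eq:round}
N_k(r)\le\E N_{k+1}(\sigma-\E\sigma)\le3\,\E N_{k+1}(g\sigma).
\end{equation}
By the inequalities of Jensen and H\"older and the choice of $b$,
\begin{equation}\label{eq:holder}
\E|\sigma|_\rho\le\Big(\frac1M\sum_j|r_j|^\rho(2^{-k}\pi_j)^{1-\rho}\Big)^{1/\rho}\le|r|_b\,(2^k\Pi_F)^{1-1/\rho}.
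\end{equation}

\emph{Step 3: truncating the spectrum.}
We claim that for every nonrandom $\sigma\in\R^F$ and every $L\ge1$,
\begin{equation}\label{eq:trunc}
\E N_{k+1}(g\sigma)\le C\sqrt M\,|\sigma|_\rho\,\big(L+e^{-L}\beta_{k+1}\big).
\end{equation}
Let $v=|\sigma|_\rho$, which we may assume is positive. Write $\sigma=\sum_{l\ge0}\sigma^l$. Here $\sigma^0$ keeps the entries with $|\sigma_j|\le v$, and for $l\ge1$, $\sigma^l$ keeps those with $2^{l-1}v<|\sigma_j|\le2^lv$. Then
\[
|\sigma^l|_2\le v_l:=v\,2^{-(l-1)(\rho-2)/2}.
\]

Fix $l$ and let $x=g\sigma^l$, extended by zero outside $F$. For each $\lambda$, the real and imaginary parts of $\widehat x(\lambda)$ are centered normal variables with variance at most $Mv_l^2$. Truncate both parts at the level
\[
t_l=2b(L+l)\sqrt M\,v_l,
\]
and let $w\in\ell^2(\Z^d)$ have the truncated function as its transform. Truncation is odd, so $w$ is real. Let $R$ be the restriction of $x-w$ to $F$. By \eqref{eq:flat},
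\begin{equation}\label{eq:split}
N_{k+1}(x)\le\sqrt2\,t_l+\beta_{k+1}\sqrt M\,|R|_b .
\end{equation}

We bound $R$ in two ways. First, Parseval's identity gives
\[
\E|R|_2^2\le2v_l^2\,\delta^2_{2b(L+l)}\le Cv^2e^{-2b(L+l)}.
\]
Second, the map $\xi\mapsto\xi-[\xi]_{t_l}$ is odd and has Lipschitz constant one. By Parseval's identity again, each $R_j$ is an odd function of $g$ with Lipschitz constant $2^lv$. It thus has mean zero, and Gaussian concentration gives $\E|R_j|^{2b-2}\le C(2^lv)^{2b-2}$. By the Cauchy--Schwarz inequality,
\[
\E|R|_b^b\le\big(\E|R|_2^2\big)^{1/2}\Big(\max_j\E|R_j|^{2b-2}\Big)^{1/2}\le C\big(2^lv\,e^{-(L+l)}\big)^b.
\]
Therefore $\E|R|_b\le Cv(2/e)^le^{-L}$. Also $\sum_lt_l\le CL\sqrt Mv$, because $\rho>2$. Summing \eqref{eq:split} over $l$ proves \eqref{eq:trunc}.

\emph{Step 4: iteration.}
Apply \eqref{eq:trunc} conditionally on $\sigma$ in \eqref{eq:round}, and use \eqref{eq:holder}. For some $C_0\ge1$ and all $L\ge1$,
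\[
\beta_k\le C_0(2^k\Pi_F)^{1-1/\rho}\big(L+e^{-L}\beta_{k+1}\big).
\]
Take $L=\log(4C_02^k\Pi_F)$, which exceeds one because $\Pi_F\ge1$. Since $1-1/\rho<\gamma$, we obtain
\[
\beta_k\le C(2^k\Pi_F)^\gamma+\beta_{k+1}/4.
\]
The sequence $\beta_k$ is bounded by $\sqrt M$. Iterating gives $\beta_1\le C\Pi_F^\gamma\sum_{k\ge1}2^k4^{1-k}\le C\Pi_F^\gamma$. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:rate}:}
(1) We first show that under Assumption \ref{as:overlap}, for every finite $F\subset\Z^d$,
\begin{equation}\label{eq:capF}
\E\cp(\{j\in F:A_j\ne a\})\le C\,\Pi^\gamma(q^d|F|)^{1/2}.
\end{equation}
Fix a coset $\Gamma$ of $q\Z^d$ that meets $F$, and reveal the exposures in $F\cap\Gamma$ one at a time. Given $\mathcal G$ and those already revealed, the next exposure $A_j$ equals $a$ with probability at least $\pi_j$. Given $\mathcal G$, the set $\{j\in F\cap\Gamma:A_j\ne a\}$ can therefore be coupled to lie inside the random set of Lemma \ref{lem:random}. Jensen's inequality gives $\E\Pi_{F\cap\Gamma}^\gamma\le\Pi^\gamma$. So the expected capacity of this set is at most $C\Pi^\gamma|F\cap\Gamma|^{1/2}$. Summing over the $q^d$ cosets with Lemma \ref{lem:cap}(ii) and the Cauchy--Schwarz inequality gives \eqref{eq:capF}.

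The template $Z$ has the distribution of $(A_j)_{j\in\Lambda}$. Hence \eqref{eq:capF} with $F=\Lambda$ and Lemma \ref{lem:cap}(iv) give the first claim. For the second, $|D-T|\le2^d|T|$.

(2) Let $D=\{1,\dots,m\}^d$. Partition $\{1,\dots,\lceil m/2\rceil\}$ into its nonempty intersections with the intervals $[2^k,2^{k+1})$, $k\ge0$. Partition the rest of $\{1,\dots,m\}$ in the same way, counting from the right end. Each resulting interval $J$ remains in $\{1,\dots,m\}$ when extended by $|J|-1$ points on both sides. Moreover, $\sum_J|J|^t\le C m^t$ for $t\in\{1/4,1/2\}$.

Products of these intervals partition $D$ into rectangles $R$ with
\[
\sum_R|R|^{1/4}\le Cn^{1/4},\qquad\sum_R|R|^{1/2}\le Cn^{1/2}.
\]
Let $T_R$ be the translate of $R$ whose lowest corner is the origin. Then $R-T_R+T_R\subset D$ and $|R-T_R|\le2^d|R|$. Let $I_R$ be the interval $I^*$ for the population $R$ and the shifts $T_R$, with error probability
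\[
\alpha_R=\alpha|R|^{1/2}\Big/\sum_{R'}|R'|^{1/2}.
\]
It uses only observations in $D$. By a union bound, the interval $\sum_R(|R|/n)I_R$ contains $\tau$ with probability at least $1-\alpha$. By part (1), its expected length is at most
\[
CB\,\Pi^\gamma q^{d/2}\,\frac1n\sum_R\frac{|R|^{1/2}}{\sqrt{\alpha_R}}
\le CB\,\Pi^\gamma q^{d/2}\,\frac{n^{1/4}}{n\sqrt\alpha}\sum_R|R|^{1/4}
\le CB\,\Pi^\gamma\Big(\frac{q^d}{\alpha n}\Big)^{1/2}.
\]
\hfill$\square$

\begin{lemma}\label{lem:hide}
Fix $a\in\{0,1\}$, the exposures on $\Omega$, and a set $G\subset D$ on which they differ from $a$. Let $g=g'+\zeta\varphi$ be a Gaussian field, where $\zeta$ is standard normal and independent of $g'$, and $\varphi$ is supported in $G$ with $\sigma=\sum_j\varphi_j>0$. Set
\[
y_i(a)=\frac BL[g_i]_L,\qquad y_i(1-a)=0,\qquad r_j=g_j-[g_j]_L .
\]
Let $e$ be finitely supported and equal to one on $G$. Then every interval $I$, with worst-case length $\ell$, satisfies for all $t>0$
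\[
P(\tau\notin I)\ge P\Big(\ell\le\frac{tB\sigma}{Ln}\Big)-2t-P(|\ip{e,r}|>t\sigma).
\]
The probabilities are over $g$ and the independent randomization $\omega$.
\end{lemma}

\noindent\textbf{Proof:}
Outside $G$ we have $g=g'$. The observed outcomes are therefore functions of $g'$, and $I$ is a function of $(g',\omega)$. Also,
\[
\pm\frac{Ln}B\,\tau=\sum_{i\in D}(g_i-r_i)=\zeta\sigma-\ip{e,r}+\ip{e,g'}+\ip{1_D-e,\,g-r},
\]
where the sign depends on $a$. The last two terms are functions of $g'$, because $1_D-e$ vanishes on $G$.

Suppose that $\tau\in I$, $\ell\le tB\sigma/(Ln)$, and $|\ip{e,r}|\le t\sigma$. Then $\zeta$ lies in an interval of length $3t$ that is determined by $(g',\omega)$. This has probability at most $3t/\sqrt{2\pi}\le2t$. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:opt}:}
The idea is to embed an observed map in a periodic design, under which the interval must also be valid.

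For $\epsilon\in(0,1/2)$, let $h=\lceil\epsilon m\rceil$ and define
\[
Q=\{0,\dots,2h-2\}^d,\qquad S=\{0,\dots,m-2h+1\}^d,\qquad V=\{-2m+1,\dots,2m\}^d.
\]
Then $|S|\ge(1-2\epsilon)^dn$ and $|V|=4^dn$. For $s\in S$ we have $Q+s\subset D$ and $\Omega-s\subset V$.

Given a pattern $v$ of exposures on $V$, extend it periodically to $\Z^d$ and translate it by a uniform element $s$ of $V$. The result is a stationary design. When $s\in S$, the map on $\Omega$ is $v^s=(v_{j-s})_{j\in\Omega}$. Honesty under this design implies that, for any distribution of the potential outcomes that does not depend on $s$,
\begin{equation}\label{eq:honest}
\sum_{s\in S}P(\tau\notin I\mid\text{the map is }v^s)\le4^dn\alpha .
\end{equation}
Write $\ell_s$ for the worst-case length at $v^s$, which is a function of $\omega$ only. If $v$ is itself drawn as $(A_j)_{j\in V}$ from a stationary design, then each $\ell_s$ has the distribution of $\ell$ under that design.

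For $a\in\{0,1\}$, let $H_a=\{j\in Q:v_j\ne a\}$. In both parts we fix $a$ with $H=H_a$ nonempty, and take a finitely supported $e$ with $e=1$ on $H$ and $\norm{\widehat e}_\infty\le2\cp(H)$. We write $e^s$ for the translate of $e$ by $s$, and we apply Lemma \ref{lem:hide} at the map $v^s$ with $G=H+s$ and $e^s$.

\medskip
(1) Because $4^d\alpha<1$, we can choose $\epsilon$ and $t$ small, and then $L$ large, so that
\[
\chi:=1-\frac{4^d\alpha}{(1-2\epsilon)^d}-2t-\frac{4\delta_L^2}{t^2}>0 .
\]
These choices depend only on $(\alpha,d)$.

Let $f$ attain the maximum in Lemma \ref{lem:cap}(i) for $H$, so that $\norm{\widehat f}_1=1$. Let $g$ be the centered stationary Gaussian field with spectral density $|\widehat f|$. It has variance one and does not depend on $s$. Let $f^s$ be the translate of $f$ by $s$. For every real finitely supported $w$, the Cauchy--Schwarz inequality gives
\[
\ip{w,f^s}^2\le\Big(\int|\widehat w||\widehat f|\Big)^2\le\int|\widehat w|^2|\widehat f|=\operatorname{Var}\ip{w,g}.
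\]
The covariance of $g$ minus $f^s(f^s)'$ is thus positive semidefinite. So for each $s$, the field $g$ has the distribution of $g'+\zeta f^s$, as Lemma \ref{lem:hide} requires, with $\sigma=\cp(H)$.

The field $r=g-[g]_L$ is stationary and centered with variance $\delta_L^2$. By its spectral representation,
\[
\E\ip{e^s,r}^2\le\norm{\widehat e}_\infty^2\delta_L^2\le4\sigma^2\delta_L^2 .
\]
Lemma \ref{lem:hide}, Chebyshev's inequality, and \eqref{eq:honest} now give
\[
\frac1{|S|}\sum_{s\in S}P_\omega\Big(\ell_s>\frac{tB\cp(H)}{Ln}\Big)\ge\chi .
\]
Hence, for every $v$, $a$, and $x\ge0$,
\[
\chi\,1\{\cp(H_a)>nx\}\le\frac1{|S|}\sum_{s\in S}P_\omega(\ell_s>tBx/L).
\]
Drawing $v$ from the stationary design in the theorem, we obtain
\[
\chi\,P(\cp(H_a)>nx)\le P(\ell>tBx/L).
\]

At most $K=(2/\epsilon+3)^d$ of the cubes $b+Q$, $b\in h\Z^d$, meet $\Lambda$. By Lemma \ref{lem:cap}(iii) and stationarity, $\cp(\{j\in\Lambda:A_j\ne a\})$ is bounded by a sum of at most $K$ variables, each distributed as $\cp(H_a)$. A union bound gives
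\[
P(\mathcal K>2Kx)\le\frac{2K}\chi\,P(\ell>tBx/L),
\]
which is the first claim. Integrating the claim over $x$ gives $B\,\E\mathcal K\le C^2\E\ell$. Finally, $I^*$ has length $2B\kappa^*/\sqrt\alpha$, and $\E\kappa^*\le\E\mathcal K$ by Lemma \ref{lem:cap}(iv).

\medskip
(2) Take $\epsilon=1/4$, so that $|S|\ge2^{-d}n$ and $4^{-d}n\le|Q|\le n$. Draw $v$ from the design in the theorem. By \eqref{eq:capF} with $\gamma=1$ and Markov's inequality, with probability at least $1/2$,
\[
\cp(H_0)+\cp(H_1)\le K\sqrt n,
\]
where $K$ depends only on $(d,p,q,\Pi)$. Fix such a $v$. Since $H_0\cup H_1=Q$, we can choose $a$ so that $H=H_a$ has $|H|\ge4^{-d}n/2$.

Let $k=\lceil5\cdot4^d\alpha n\rceil$. The restrictions on $\alpha$ give $k\le6\cdot4^d\alpha n\le|S|/2$. Put $t=1/16$ and $\sigma=|H|/\sqrt k$. Choose $L$, depending only on $(K,d)$, so large that
\[
\frac{4K^2n^2\delta_L^2}{t^2|H|^2}\le\frac18 .
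\]
Then $x_0:=tB\sigma/(Ln)$ is at least $cB/\sqrt{\alpha n}$.

Suppose there were a set $S'\subset S$ of $k$ shifts with $P_\omega(\ell_s\le x_0)\ge1/2$. With independent standard normal variables $\zeta_s$, define
\[
g=\frac1{\sqrt k}\sum_{s\in S'}\zeta_s\,1_{H+s}.
\]
This field is supported in $D$ and its variances are at most one, so $\E\sum_jr_j^2\le n\delta_L^2$. For each $s\in S'$ it has the form required by Lemma \ref{lem:hide}, with $\varphi=1_{H+s}/\sqrt k$. Since $\sum_s\ip{e^s,r}^2\le\norm{\widehat e}_\infty^2\sum_jr_j^2$,
\[
\sum_{s\in S'}P(|\ip{e^s,r}|>t\sigma)\le\frac{4K^2n\cdot n\delta_L^2}{t^2\sigma^2}\le\frac k8 .
\]
By Lemma \ref{lem:hide}, the left side of \eqref{eq:honest} is then at least $k(\frac12-\frac18-\frac18)=k/4>4^dn\alpha$, a contradiction.

Therefore at least half of the shifts in $S$ have $P_\omega(\ell_s>x_0)>1/2$. Averaging over $s$ and then over $v$ gives $P(\ell\ge cB/\sqrt{\alpha n})\ge1/8$. \hfill$\square$

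\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:m}:}
By \eqref{eq:feas},
\[
G(\theta):=\hat\Psi(\theta)-\Psi(\theta)=\sum_a\frac1n\sum_i\Delta^a_{iU}\psi_i(y_i(a),a,\theta).
\]
Lemma \ref{lem:shift} gives $\E[\norm{G(\theta^*)}^2\mid Z]\le B^2\kappa^2$. Part (1) follows from Chebyshev's inequality.

For part (2), apply the fundamental theorem of calculus in each coordinate to get
\[
\sup_\Theta\norm G\le C\sum_{J\subset\{1,\dots,k\}}\int_\Theta\norm{\partial_JG},
\]
where $\partial_J$ differentiates once in each coordinate in $J$. By Lemma \ref{lem:shift}, each integrand has conditional mean at most $B\kappa$. Thus $\E\sup_\Theta\norm G\le CB\,\E\kappa$. Every $\theta\in\mathcal S$ satisfies
\[
c\norm{\theta-\theta^*}\le\norm{\Psi(\theta)}\le B\kappa/\sqrt\alpha+\sup_\Theta\norm G,
\]
and taking expectations completes the proof. \hfill$\square$

\end{document}
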